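\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\freg}{f^{\mathrm{reg}}}
\DeclareMathOperator{\conv}{conv}

\title{Almost All Lattice Triangulations Are Irregular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that at most a fraction $2^{-cmn}$ of the unimodular triangulations of the $m\times n$ grid are regular, where $c>0$ is an absolute constant, $m,n\geq 3$ and $mn$ is large. This confirms, in exponential form, a conjecture of Kaibel and Ziegler (2003). If $\min(m,n)\leq 2$, all of them are regular. Regular triangulations are those induced by a convex function, and they are the ones used in Viro's patchworking and in toric and tropical geometry. The result comes from a pattern theorem: a uniformly random triangulation of any convex lattice polygon of large lattice width contains linearly many unimodular copies of any fixed pattern, except with exponentially small probability. The proof cuts a triangulation into independent patches of constant size and refills them separately, an idea that Dallant used to count pseudoline arrangements. The main difficulty is that suitable patches need not exist. We show that a triangulation without them consists almost entirely of thin trapezoids, and that such triangulations are exponentially rare.
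\end{abstract}

\section{Introduction}

A lattice polygon is a convex polygon $P$ whose corners lie in $\Z^2$. Throughout, a triangulation of $P$ is a unimodular one: a subdivision into lattice triangles of area $1/2$. Every triangulation uses all lattice points of $P$ and has $N(P):=2\operatorname{area}(P)$ triangles. It is \emph{regular} if its triangles are exactly the domains of linearity of a convex function on $P$, and \emph{irregular} otherwise.

Regularity is the hypothesis under which Viro's patchworking produces real algebraic curves. Regular triangulations are also the duals of smooth tropical plane curves, and they correspond to the projective crepant resolutions of toric threefold singularities (see \cite{DRS,KZ}). For recent enumerations with these motivations, see \cite{FJR,MOS}.

Let $f(P)$ and $\freg(P)$ be the numbers of all triangulations and of regular triangulations of $P$. For $P=[0,m]\times[0,n]$ we write $f(m,n)$ and $\freg(m,n)$. Anclin \cite{Anclin} proved $f(m,n)\leq 2^{3mn}$, and Orevkov \cite{Orevkov} computed the growth rates of $f(2,n)$ and $f(3,n)$. Kaibel and Ziegler \cite{KZ} showed that $\freg(m,n)=f(m,n)$ when $m\leq 2$. Irregular triangulations first appear on the $3\times3$ grid, where they are very rare. Supported by random sampling, Kaibel and Ziegler conjectured that on large square grids they nevertheless form almost all triangulations. To our knowledge this has remained open. Local properties of random lattice triangulations are understood when a triangulation has weight $\lambda^{\text{total edge length}}$ with $\lambda<1$, by work of Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS} and of Stauffer \cite{Stauffer}. These results rely on edges being short, and do not cover the uniform distribution.

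We prove that $\freg(m,n)\leq 2^{-cmn}f(m,n)$ for all $m,n\geq3$ with $mn$ large. We also prove that $\freg(P)\leq 2^{-cN(P)}f(P)$ for every $P$ of large lattice width, and that for such $P$ every finite pattern occurs linearly often in almost all triangulations. The formal statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

Our starting point is Dallant's lower bound on the number of pseudoline arrangements \cite{Dallant}, whose method was found independently by Cort\'es K\"uhnast, Felsner and Scheucher (see \cite{CDFS}). It rests on two observations. Disjoint pieces of constant size can be redrawn independently, so their counts multiply. Moreover, merging pieces gives more than the product of their counts. We use the first observation to insert patterns. We prove a version of the second for strips of every height, and use it to rule out the triangulations in which no pattern can be inserted. The way we count insertions, and the decomposition into prime blocks, follow Kesten's work on self-avoiding walks \cite{Kesten}. We also use local limits in the sense of Benjamini and Schramm \cite{BS}, and the principle from polymer pinning that any reward pins a recurrent walk \cite{Giacomin}.

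\paragraph*{The whirlpool obstruction.}
We recall the classical reason for irregularity \cite{DRS}, in coordinates that suit us. Let $p_1=(0,0)$, $p_2=(6,0)$, $p_3=(0,3)$ and $q_i=(1,1)+p_i/3$, with indices modulo $3$. The three segments $p_iq_{i+1}$ are pairwise disjoint and have no inner lattice points. We call them a \emph{whirlpool}. Suppose they are edges of a regular triangulation with convex function $\omega$. The edge $p_iq_{i+1}$ crosses the segment $p_{i+1}q_i$ at the point $(p_i+3q_{i+1})/4=(p_{i+1}+3q_i)/4$. The function $\omega$ is linear along the edge and bends across it, so
\[\omega(p_i)+3\omega(q_{i+1})<\omega(p_{i+1})+3\omega(q_i).\]
Summing over $i$ gives a contradiction.

\section{Patches and trapezoids}

Let $G$ be the group of affine bijections of the plane that map $\Z^2$ onto itself. A \emph{copy} of a figure is its image under an element of $G$. Given two lattice triangles of area $1/2$, exactly six elements of $G$ map the first to the second. The \emph{lattice width} of $P$ is the least length of $\varphi(P)$ over nonzero integer linear forms $\varphi$.

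A \emph{pattern} is a nonempty finite set of lattice triangles of area $1/2$ with disjoint interiors. A set of triangles is \emph{connected} if it is connected through shared edges. For $h\geq1$, let
\[R_h:=\conv\{(-2h,0),(2h,0),(0,h)\}.\]
Every pattern has a copy inside some $R_h$, and the whirlpool lies in $R_3$.

\begin{definition}
An \emph{$h$-patch} of a triangulation is a connected set of its triangles whose union contains a copy of $R_h$. Its \emph{size} is its number of triangles. Patches are \emph{independent} if no two of them share a triangle.
\end{definition}

\begin{definition}
A \emph{strip of height $j$} is a copy of $\R\times[0,j]$, where $j$ is a positive integer. A \emph{trapezoid of height $j$} is a lattice polygon, possibly a triangle, with all its corners on the boundary of such a strip.

A triangulation of $P$ with $N$ triangles is \emph{$(h,\eps)$-layered} if $P$ contains at most $\eps N$ trapezoids of heights less than $h$, with disjoint interiors, such that all but at most $\eps N$ of the triangles are contained in one of them.
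\end{definition}

\paragraph*{Growth rates.}
Put
\[\mu_j:=\sup_{m}f(m,j)^{1/(2mj)},\qquad \mu:=\sup_j\mu_j,\qquad \nu_h:=\max(1,\mu_1,\dots,\mu_{h-1}).\]
These are finite by Anclin's bound. Since $f(m,1)=\binom{2m}{m}$, we have $\mu_1=2$.

\paragraph*{Elementary estimates.}
We will often use the standard fact that non-crossing lattice segments in $P$ without inner lattice points can always be completed to a triangulation of $P$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(a)] If $P_1,\dots,P_k\subseteq P$ are lattice polygons with disjoint interiors, then $f(P)\geq\prod_i f(P_i)$. In particular, the supremum defining $\mu_j$ is a limit.
\item[(b)] Every trapezoid $W$ of height $j$ satisfies $f(W)\leq\mu_j^{N(W)}$.
\item[(c)] For $0<\nu<\mu$, every $P$ of large enough lattice width satisfies $f(P)\geq\nu^{N(P)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), triangulate each $P_i$ and complete the result. The limit exists by Fekete's lemma.

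For (b), assume the strip is $\R\times[0,j]$. The half-turn about the midpoint of a leg of $W$ belongs to $G$, and $W$ forms a parallelogram with its image. A row of $k$ such parallelograms fits in a rectangle of height $j$ with $2kN(W)+O(1)$ triangles. By (a), $f(W)^{2k}\leq\mu_j^{2kN(W)+O(1)}$. Now let $k\to\infty$.

For (c), note that every lattice rectangle with axis-parallel sides tiles a square, so $f(k,k)^{1/(2k^2)}>\nu$ for some $k$. A convex body of large enough lattice width contains a copy of any given bounded set \cite{AHN}. We may thus assume $[-r,r]^2\subseteq P$, with $r$ as large as we like. By convexity, $(1-k/r)P+[-k,k]^2\subseteq P$. Hence the squares of the grid $k\Z^2$ that lie in $P$ cover $(1-k/r)P$, and (a) gives $f(P)\geq f(k,k)^{(1-k/r)^2N(P)/(2k^2)}$.
\end{proof}

\section{Counting two kinds of triangulations}

From now on $N=N(P)$, and ``large enough $N$'' refers to a threshold that does not depend on $P$. We use the theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS} that $k$ points in the plane carry $2^{O(k)}$ plane straight-line graphs. A small perturbation shows that collinear points may be allowed.

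\paragraph*{Triangulations with many patches.}

\begin{proposition}\label{prop:insert}
Let $\tau$ be a triangulation of $R_h$ and let $K\geq1$. There is $\alpha>0$ such that, for large enough $N$, at most $2^{-\alpha N}f(P)$ triangulations of $P$ have at least $N/K$ independent $h$-patches of size at most $K$ but fewer than $\alpha N$ copies of $\tau$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the set of these triangulations and let $t=\lceil\alpha N\rceil$. For each $T\in\mathcal A$, fix $\lceil N/K\rceil$ such patches. For each patch, fix a new triangulation of its union that contains a copy of $\tau$. The new set of triangles has the same size and is again connected. Choosing $t$ of the patches and refilling them gives a triangulation $T'$ of $P$.

We bound the number of ways in which a given $T'$ arises. A triangle lies in at most $6|\tau|$ copies of $\tau$, so $T'$ has at most $t+6|\tau|Kt$ copies. Each refilled patch is a connected set of at most $K$ triangles of $T'$ that contains one of them. There are $O(t)$ such sets, and hence $2^{O(t)}$ possibilities for the family of refilled patches. Each patch has at most $3K$ lattice points, so there are $O(1)$ possibilities for its original filling. Thus $T'$ arises in at most $C^t$ ways, where $C\geq1$ depends only on $\tau$ and $K$.

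Take $\alpha=1/(4KC)$. For large $N$,
\[C^tf(P)\geq|\mathcal A|\binom{\lceil N/K\rceil}{t}\geq|\mathcal A|\Big(\frac{N}{Kt}\Big)^t\geq|\mathcal A|(2C)^t.\qedhere\]
\end{proof}

\paragraph*{Layered triangulations.}

\begin{proposition}\label{prop:layered}
For every $\nu>\nu_h$ there is $\eps>0$ such that, for large enough $N$, at most $\nu^N$ triangulations of $P$ are $(h,\eps)$-layered.
\end{proposition}
\begin{proof}
Consider a family of at most $\eps N$ lattice polygons in $P$, with disjoint interiors and at most four corners each. It is determined by its set of corners, the plane graph formed by the sides (subdivided at all corners), and a set of faces of that graph. As $P$ has at most $N+2$ lattice points, there are $2^{O(\eps\log(1/\eps)N)}$ such families.

Given a layered triangulation, record its family of trapezoids, and the family of triangles contained in no trapezoid. In each trapezoid $W$, complete the triangles it contains to a triangulation of $W$, and record this too. The added triangles are exactly those that overlap a triangle of the second family, so the original triangulation can be recovered. By Proposition~\ref{prop:basic}(b), there are at most $2^{O(\eps\log(1/\eps)N)}\nu_h^N$ records.
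\end{proof}

\section{Warm-up: short edges}

Consider a triangulation of the $n\times n$ grid in which all edges have length at most a constant. The triangles meeting the interior of a lattice translate of $R_3$ in the grid form a patch of bounded size. Translates that are far apart give independent patches, so there are $\Omega(n^2)$ of these. Let $\tau$ be a triangulation of $R_3$ containing the whirlpool. By Proposition~\ref{prop:insert}, the regular triangulations with short edges form a fraction $2^{-\Omega(n^2)}$ of all triangulations.

Long edges are not in themselves an obstacle, since patches are defined up to $G$. The obstacle is an abrupt change of direction. Suppose all horizontal unit segments are edges, and the other edges have directions close to $(s,1)$ in even rows and close to $(-s,1)$ in odd rows, with $s$ large. Then a small set of triangles forms a zigzag, which leaves no room for a whirlpool. The following quantity measures this effect.

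\begin{definition}
Let $pq$ be an interior edge, with adjacent triangles $pqr$ and $pqr'$. Then $r+r'-p-q=t(q-p)$ for an integer $t$. The \emph{shear} of the edge is $|t|$.
\end{definition}

Shear is invariant under $G$. Given a triangle and one of its edges, only finitely many neighbours across that edge give a shear below a given bound.

\begin{lemma}\label{lem:fan}
Let $z$ be a vertex of degree $k$ that is not a corner of $P$. If $z\in\partial P$, all interior edges at $z$ have shear at most $k+1$. If $z\notin\partial P$, the same holds with the possible exception of two edges pointing in opposite directions, whose shears differ by at most $2k$.
\end{lemma}
\begin{proof}
Let $z$ be interior, with edge vectors $w_1,\dots,w_k$ in cyclic order. Write $w_{i-1}+w_{i+1}=a_iw_i$, so that the shears are $|a_i-1|$. We use the classification of complete unimodular fans in the plane \cite[Section 2.5]{Fulton}. If $k=3$, all $a_i$ equal $-1$. If $k\geq4$, the sequence arises from four vectors $u,u',-u,u''$, with numbers $(a,0,-a,0)$, by $k-4$ insertions of the sum of two consecutive vectors. An inserted vector gets the number $1$, and the numbers of its two neighbours increase by $1$. This gives the claim, with $u$ and $-u$ as the exceptions.

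If $z\in\partial P$, assume that the side through $z$ is horizontal with $P$ above it, and add the vector $(t,-1)$. For large $t$, the two horizontal edges must be the exceptions.
\end{proof}

So large shear propagates along straight lines, except at corners and vertices of large degree. This suggests that the example above is essentially the only way to avoid patches.

\section{The main argument}

We first prove that the two kinds of triangulations we have counted cover all cases. We then prove that $\nu_h<\mu$, which makes the layered ones negligible.

\begin{proposition}\label{prop:dichotomy}
For all $h\geq1$ and $\eps>0$ there is $K$ such that every triangulation of a lattice polygon with $N\geq K$ triangles is $(h,\eps)$-layered or has at least $N/K$ independent $h$-patches of size at most $K$.
\end{proposition}

Suppose this fails for some $h$ and $\eps$. Let $T_i$ be a counterexample for $K=i$, with polygon $P_i$ and $N_i\geq i$ triangles. We derive a contradiction in three steps.

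\paragraph*{The local limit.}
Define the \emph{weight} of a lattice point to be $\infty$ at the corners of $P_i$, its degree at the other vertices of $T_i$, and $0$ elsewhere. A lattice polygon has $O(N^{1/3})$ corners \cite{Andrews}. So for every $D\geq1$,
\begin{equation}\label{eq:heavy}
\text{at most }6N_i/D+o(N_i)\text{ points have weight at least }D.
\end{equation}

Call $\conv\{(0,0),(1,0),(0,1)\}$ the \emph{root}. Choose uniformly one of the $6N_i$ elements of $G$ that map a triangle of $T_i$ to the root, and apply it to $T_i$. The resulting set of triangles and weight function form a random point of the compact metrizable space
\[\{0,1\}^{\{\text{lattice triangles of area }1/2\}}\times\{0,1,2,\dots,\infty\}^{\Z^2}.\]
Pass to a subsequence that converges in distribution. By Skorokhod's representation theorem, we may assume that it converges almost surely. Each triangle then belongs to all but finitely many of the transformed $T_i$, or to only finitely many.

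Let $U$ be the connected component of the root among the triangles of the limit. A vertex of $U$ is \emph{special} if its limiting weight is $\infty$. This includes every vertex that lies in infinitely many triangles of $U$. An edge is \emph{free} if it lies in exactly one triangle of $U$. Equivalently, an edge of $U$ is free if, for every $S$ and all large $i$, it lies on the boundary of the transformed $T_i$ or has shear greater than $S$ there.

The following observation transfers information back to $T_i$.
\begin{itemize}
\item[$(*)$] Let $X$ be a pattern, some of whose vertices may be marked. Suppose that with positive probability $X\subseteq U$ and all marked vertices are special. Then there is $\beta>0$ such that, for every $D$ and all large $i$, $T_i$ contains at least $\beta N_i$ copies $gX$, no two sharing a triangle, in which the images of the marked vertices have weight at least $D$.
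\end{itemize}
Indeed, if the probability is $\beta'$, then for large $i$ at least $3\beta'N_i$ elements $g\in G$ give such a copy. Each $gX$ shares a triangle with $g'X$ for at most $6|X|^2$ elements $g'$, so we can choose greedily.

\begin{lemma}\label{lem:rare}
Almost surely, the following hold.
\begin{enumerate}
\item[(a)] No finite subset of $U$ covers a copy of $R_h$.
\item[(b)] No finite sequence of consecutive triangles of $U$ around a special vertex spans an angle greater than $\pi$.
\item[(c)] $U$ has at most one special vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Each failure is witnessed by a finite connected set $X\subseteq U$ with zero, one or two marked special vertices. There are countably many possible witnesses. So if a statement fails with positive probability, then $(*)$ applies to one witness.

In case (a) we obtain $\beta N_i$ independent $h$-patches of size $|X|$, contrary to the choice of $T_i$. In case (b), the copies have distinct marked vertices, since spanning an angle greater than $\pi$ is an affine invariant. This contradicts \eqref{eq:heavy} for large $D$.

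In case (c), join the two marked vertices by a simple polygonal arc $\gamma$ which, apart from its ends, lies in the interior of $\bigcup X$ and avoids $\Z^2$. The arcs $g\gamma$ form a plane multigraph on the points of weight at least $D$. The signed area enclosed by $g\gamma$ and its chord depends only on the determinant of $g$. So two arcs with the same ordered endpoints and the same determinant would bound a Jordan region of area zero, which is impossible. Each pair of points is therefore joined by at most four arcs. By planarity, $\beta N_i\leq12(6N_i/D+o(N_i))$, which is false for large $D$.
\end{proof}

\paragraph*{The shape of the limit.}
A \emph{crossing} of a strip is an open segment whose endpoints are lattice points on opposite sides of the strip.

\begin{lemma}\label{lem:shape}
Almost surely, there is a strip $\Sigma$ of height less than $h$ that contains all triangles of $U$, such that $U$ has a free edge, all free edges lie on $\partial\Sigma$, and some crossing of $\Sigma$ lies in the interior of the union of finitely many triangles of $U$.
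\end{lemma}
\begin{proof}
We assume the conclusions of Lemma~\ref{lem:rare}. Let $\Omega$ be the set of points having a neighbourhood covered by finitely many triangles of $U$. This set is open and connected, and has the same closure as $\bigcup U$. Its compact subsets are covered by finitely many triangles, so it contains no copy of $R_h$. Free edges lie in $\partial\Omega$. So do the \emph{accumulation points}, by which we mean the points all of whose neighbourhoods meet infinitely many triangles of $U$.

\emph{Vertices that are not special.} Let $z$ be such a vertex. If no edge at $z$ is free, then the triangles of $U$ at $z$ surround it, and $z\in\Omega$. Suppose that an edge $e$ at $z$ is free, and let $\Delta\in U$ contain $e$. By Lemma~\ref{lem:fan}, for large $i$ the opposite segment $e'$ is also an edge, which lies on the boundary or has shear tending to infinity. Moreover, the edges between $e$ and $e'$ on the side of $\Delta$ are bounded in number and shear. The triangles between them are thus eventually constant, and belong to $U$. So $e'$ is free as well, and finitely many triangles of $U$ cover a half-disc at $z$. Consequently, every free edge extends to a line of free edges, or to a ray of free edges starting at the special vertex.

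\emph{The boundary of $\Omega$.} We claim that every $z\in\partial\Omega$ lies on a line contained in $\partial\Omega$, or on a ray contained in $\partial\Omega$ that starts at the special vertex. If $z$ is not an accumulation point, it lies on a free edge, and we are done. Otherwise, take distinct edges of $U$ whose distances to $z$ tend to $0$. Along a subsequence, their directions converge, and each of their two endpoints is constant or tends to infinity. At most one endpoint is constant, and a constant endpoint is special. So the edges converge to a line or ray of the required kind, consisting of accumulation points.

\emph{The special vertex.} Suppose there is a special vertex $v$. Start from a triangle at $v$ and turn around $v$ in either direction, through shared edges. We either reach a free edge, or pass through infinitely many edges, which converge to a ray. In both cases we obtain a ray from $v$ in $\partial\Omega$. By Lemma~\ref{lem:rare}(b), the open sector $C$ that we have swept has angle at most $\pi$. As $\Omega$ is connected, $\Omega\subseteq C$. Every ray from $v$ into $C$ meets $\Omega$, so the only rays from $v$ contained in $\partial\Omega$ are the two sides of $C$. If the angle were less than $\pi$, the closure of $C$ would contain no line. Then $\Omega=C$, which contains a copy of $R_h$. So the angle is $\pi$, and the two rays form a line.

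\emph{The strip.} With or without a special vertex, $\partial\Omega$ is therefore a union of lines. Each of them lies in the closure of $\Omega$ and has $\Omega$ on one side. So $\Omega$ is the plane, a half-plane, or the region between two parallel lines. The first two contain copies of $R_h$. Thus $\Omega=\{a<\varphi<b\}$ for some linear form $\varphi$.

Suppose that $\varphi$ vanishes on no nonzero lattice vector. Then $\varphi(\Z^2)$ is dense, so $\Omega$ contains a lattice point. The Euclidean algorithm also gives bases of $\Z^2$ on which $|\varphi|$ is arbitrarily small. Again $\Omega$ would contain a copy of $R_h$. So the direction is rational. Since the closure $\Sigma$ of $\Omega$ is the closure of a union of lattice triangles, we may assume that $\Sigma=\R\times[0,j]$ for an integer $j$, and both sides contain vertices of $U$.

A side without a special vertex consists of free edges, and each of its points has a neighbourhood in $\Sigma$ covered by finitely many triangles. We may assume that the bottom side is of this kind. Let $z$ be the special vertex if there is one, and any lattice point on the top side otherwise. For every segment $I$ in the bottom side, the triangle $\conv(\{z\}\cup I)$ is covered by finitely many triangles of $U$. Near a special vertex this follows from the sweep above, and elsewhere from compactness. If $j\geq h$ and $I$ extends far enough in both directions, this triangle contains a copy of $R_h$. Hence $j<h$. The segment from $z$ to a lattice point inside $I$ is the required crossing.
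\end{proof}

\paragraph*{Back to finite triangulations.}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
We show that $T_i$ is $(h,\eps)$-layered for large $i$, which is the desired contradiction. Distances between triangles are measured by steps through shared edges. We choose constants in the following order.
\begin{itemize}
\item Choose $r$ so that, with probability at least $1-\eps/4$, the triangles of $U$ within distance $r$ of the root have a free edge and contain a crossing of $\Sigma$ in the interior of their union.
\item Let $L=3\cdot2^{4r}$, which bounds the size of a ball of radius $4r$, and let $\eta=\eps/(24L)$.
\item Choose $M$ so that every planar graph with $N$ vertices and maximum degree at most $3$ splits into components with at most $M$ vertices after deleting at most $\eta N$ edges. This is possible by the planar separator theorem \cite{LT}.
\item Choose $S$ so that, with probability at least $1-\eps/4$, every edge of a triangle of $U$ within distance $M+r$ of the root is free or has shear at most $S$.
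\end{itemize}
Call an edge of $T_i$ \emph{hard} if it lies on $\partial P_i$ or has shear greater than $S$. Let $B_k(\Delta)$ be the set of triangles reachable from $\Delta$ in at most $k$ steps without crossing a hard edge. Call $\Delta$ \emph{good} if there is a strip $\Sigma$ of height less than $h$ such that
\begin{enumerate}
\item[(i)] the triangles of $B_{M+r}(\Delta)$ lie in $\Sigma$, and their hard edges lie on $\partial\Sigma$;
\item[(ii)] $B_r(\Delta)$ has a hard edge, and the interior of its union contains a crossing of $\Sigma$.
\end{enumerate}
When both events above occur, the root is good for all large $i$, since its balls up to radius $M+r$ eventually agree with those in $U$. So for large $i$, at most $3\eps N_i/4$ triangles of $T_i$ are not good. Fix such an $i$ and write $N=N_i$.

Apply the separator theorem to the dual graph of $T_i$. Cut $T_i$ along the resulting set of at most $\eta N$ separator edges, and along all hard edges. This gives connected pieces of at most $M$ triangles. Call a good triangle $\Delta$ \emph{deep} if $B_r(\Delta)$ is contained in its piece. At most $2L\eta N$ good triangles are not deep.

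Let $X$ be a piece containing a deep triangle. All good triangles of $X$ have the same strip. Indeed, let $\Delta,\Delta'$ be two of them, with strips $\Sigma,\Sigma'$. Then $B_r(\Delta')\subseteq B_{M+r}(\Delta)$. The hard edge in (ii) shows that the strips are parallel, and the crossing shows that $\Sigma'\subseteq\Sigma$. By symmetry they are equal. Let $b$ be the number of boundary edges of $\bigcup X$ that do not lie on $\partial\Sigma$. By (i), these are separator edges. So the numbers $b$ sum to at most $2\eta N$ over all such pieces.

Choose a maximal family of deep triangles $\Delta_1,\dots,\Delta_t\in X$ whose balls $B_r(\Delta_l)$ are pairwise disjoint. Their crossings $\gamma_1,\dots,\gamma_t$ are disjoint and lie in the interior of $\bigcup X$. They cut the interior of $\Sigma$ into $t+1$ open regions. Call a region \emph{full} if it is contained in $\bigcup X$. Every region meets $\bigcup X$, so one that is not full meets one of the $b$ boundary edges. Each of these edges avoids the crossings, and thus meets only one region. Hence at most $b$ regions are not full, and they include the two unbounded ones. Merge each maximal run of consecutive full regions and take its closure. This gives at most $b$ trapezoids of height less than $h$ inside $\bigcup X$.

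Let $\Delta\in X$ be a deep triangle contained in none of these trapezoids. Its interior meets a region $Q$ that is not full. By maximality, $B_r(\Delta)$ shares a triangle with some $B_r(\Delta_l)$. The union of the triangles of these two balls has connected interior, which lies in $\Sigma$ and meets both $Q$ and $\gamma_l$. So this interior meets a crossing $\gamma_{l'}$ bounding $Q$, and it follows that $\Delta\in B_{4r}(\Delta_{l'})$. There are thus at most $2bL$ such triangles $\Delta$ in $X$.

Altogether we have at most $2\eta N\leq\eps N$ trapezoids with disjoint interiors. The number of triangles contained in none of them is at most $3\eps N/4+2L\eta N+4L\eta N=\eps N$.
\end{proof}

Propositions~\ref{prop:insert}, \ref{prop:layered} and \ref{prop:dichotomy} combine as follows.

\begin{proposition}\label{prop:few}
Let $\tau$ be a triangulation of $R_h$ and let $\nu>\nu_h$. There is $\alpha>0$ such that, for large enough $N$, at most $\nu^N+2^{-\alpha N}f(P)$ triangulations of $P$ have fewer than $\alpha N$ copies of $\tau$.
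\end{proposition}

\paragraph*{No strip is optimal.}
We want to gain an exponential factor by merging two stacked strips. The difficulty is that they can interact only where their edges have nearly the same direction. We will show that this happens at the returns of a recurrent random walk.

\begin{proposition}\label{prop:strict}
For every $h\geq1$ we have $\mu_h<\mu$.
\end{proposition}
\begin{proof}
Otherwise, let $h$ be minimal with $\mu_h=\mu$. Then $\nu_h<\mu$.

\emph{Blocks.} A \emph{block} with parameters $(b,s)\in\Z^2$ is a triangulation of
\[\conv\{(0,0),(b,0),(0,h),(b+hs,h)\},\]
where $b$ and $b+hs$ are nonnegative and not both zero. Write $|A|$ for the number of triangles of a block $A$. If $A$ has parameters $(b,s)$, the product $AB$ is the union of $A$ and the image of $B$ under $(x,y)\mapsto(x+b+sy,y)$. Parameters add under this product.

Call a segment \emph{steep} if it is a union of edges and is parallel to $(s,1)$ for some $s\in\Z$. A \emph{seam} is a steep segment joining the lines $y=0$ and $y=h$. A \emph{spoke} of a seam is a steep segment that starts at an inner lattice point of the seam, continues on its right side, and ends on one of these two lines. A seam without spokes is \emph{firm}. No seam or spoke can cross a firm seam, because the part to the right of it would be a spoke.

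Let $\mathcal M$ be the set of blocks whose left leg is firm. By the last remark, if $A,B\in\mathcal M$, then $AB\in\mathcal M$, and the firm seams of $AB$ are exactly those of its two factors. Conversely, cutting a member of $\mathcal M$ along a firm seam other than a leg gives two members of $\mathcal M$. Call a member of $\mathcal M$ \emph{prime} if its legs are its only firm seams. Every member of $\mathcal M$ is then a product of primes in exactly one way.

\emph{A pattern forcing a firm seam.} Let $\tau_0$ be a triangulation of $\conv\{(0,0),(2h,0),(0,h)\}$. If $h\geq2$, we require that it contain the edges from $(1,1)$ to all points $(0,i)$ with $0\leq i\leq h$, and the edge from $(1,0)$ to $(2,1)$. A spoke of the left leg would have to start at $(0,2)$, pass through $(1,1)$ and continue to $(2,0)$, which the last edge prevents. For $h=1$ there are no spokes at all. So the left leg is firm, whatever is attached to $\tau_0$.

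Let $\tau$ be the union of $\tau_0$ and its mirror image in the line $x=0$. This is a triangulation of $R_h$. Consider a copy of $\tau$ in a block. Its base consists of $4h$ equal lattice steps, and so must be horizontal. By the symmetry of $\tau$, the copy is the image of $\tau$ under a map sending $(x,y)$ to $(x+b+sy,y)$ or to $(x+b+sy,h-y)$. The image of the axis is then a firm seam that is not a leg. Hence primes contain no copy of $\tau$.

\emph{A probability distribution on primes.} Let $F(x)$ and $I(x)$ be the sums of $x^{|A|}$ over $\mathcal M$ and over the primes, respectively. Then $F=\sum_{k\geq1}I^k$. Blocks with $N$ triangles have at most $N+1$ possible shapes, so $F(x)<\infty$ for $0<x<1/\mu$ by Proposition~\ref{prop:basic}(b). Since $\tau_0B\in\mathcal M$ for every block $B$, and $\mu_h=\mu$, we have $F(x)=\infty$ for $x>1/\mu$. Thus $I(x)<1$ for $0<x<1/\mu$, and $I(x)\geq1$ for $x>1/\mu$.

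Fix $\nu$ with $\nu_h<\nu<\mu$. By Proposition~\ref{prop:few}, for large $N$ there are at most $(N+1)(\nu^N+2^{-\alpha N}\mu^N)$ primes with $N$ triangles. So $I$ has radius of convergence greater than $1/\mu$, and $I(1/\mu)=1$ by continuity. Giving each prime $A$ the probability $\mu^{-|A|}$ therefore defines a distribution, under which $b$ and $s$ have finite variance. The reflection $y\mapsto h-y$ permutes the primes and negates $s$, so $s$ has mean zero.

\emph{Stacking two strips.} Let $A,A'\in\mathcal M$ have parameters $(b,s)$ and $(b,-s)$. The union of $A$ and the mirror image of $A'$ in the line $y=0$ triangulates the trapezoid
\[\{(x,y):\ |y|\leq h,\ 0\leq x\leq b+sy\}\]
of height $2h$. We call it a \emph{double block} with parameters $(b,s)$. Triangulations of such trapezoids are multiplied by the same rule as blocks. The \emph{mass} of a triangulation with $N$ triangles is $\mu^{-N}$.

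Take two independent sequences of independent random primes, with parameters $(b_l,s_l)$ and $(b'_l,s'_l)$. The random walk on $\Z^2$ with steps $(b_l-b'_l,\,s_l+s'_l)$ has mean zero and finite variance, so it is recurrent \cite{CF}. Its probability of being at the origin at time $k$ is the total mass of the double blocks in which $A$ and $A'$ both have $k$ prime factors. The total mass of all double blocks is therefore infinite.

Triangulate $[0,1]\times[-h,h]$ by its unit squares and their diagonals of slope $1$. Replace the edge from $(0,0)$ to $(1,0)$ by the edge from $(0,-1)$ to $(1,1)$, and call the result $J$. Choose a finite set $\mathcal D$ of double blocks whose total mass, multiplied by the mass of $J$, is some $\theta>1$. Consider the products
\[D_1JD_2J\cdots D_kJ,\qquad D_1,\dots,D_k\in\mathcal D.\]
Each has exactly $k$ edges that cross the line $y=0$, one in each copy of $J$. These edges determine the positions and legs of the copies of $J$, and hence all the factors. So the products are distinct, and their total mass is $\theta^k$. On the other hand, they triangulate only $O(k^2)$ different trapezoids. By Proposition~\ref{prop:basic}(b), the triangulations of one trapezoid have total mass at most $1$. This is a contradiction for large $k$.
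\end{proof}

\paragraph*{Assembling the proof.}

\begin{theorem}\label{thm:main}
For every pattern $\sigma$ there are $c>0$ and $w$ with the following property. If $P$ is a lattice polygon of lattice width at least $w$, then a uniformly random triangulation of $P$ contains at least $cN(P)$ copies of $\sigma$ with probability at least $1-2^{-cN(P)}$.
\end{theorem}
\begin{proof}
Complete a copy of $\sigma$ to a triangulation $\tau$ of some $R_h$. By Proposition~\ref{prop:strict}, we can choose $\nu_h<\nu<\nu'<\mu$. If the lattice width of $P$ is large, then $N$ is large, and $f(P)\geq(\nu')^N$ by Proposition~\ref{prop:basic}(c). By Proposition~\ref{prop:few}, the probability of having fewer than $\alpha N$ copies of $\tau$ is at most $(\nu/\nu')^N+2^{-\alpha N}$. Every copy of $\tau$ contains a copy of $\sigma$, and every copy of $\sigma$ lies in at most $6|\tau|$ copies of $\tau$.
\end{proof}

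\begin{corollary}\label{cor:main}
There is $c>0$ such that $\freg(P)\leq2^{-cN(P)}f(P)$ for every lattice polygon $P$ of large enough lattice width, and
\[\freg(m,n)\leq2^{-cmn}f(m,n)\]
for all $m,n\geq3$ with $mn$ large enough.
\end{corollary}
\begin{proof}
Let $\tau$ be a triangulation of $R_3$ containing the whirlpool. Regular triangulations contain no copy of $\tau$, so the first statement follows from Theorem~\ref{thm:main}. This already covers all grids with $\min(m,n)$ large, and in particular large squares.

To include narrow grids, we use the values computed by Orevkov \cite{Orevkov}:
\[\mu_2^4=\lim_{n}f(2,n)^{1/n}=\frac{611+\sqrt{73}}{36}<17.21,\qquad \mu_3^2=\lim_n f(3,n)^{1/(3n)}=4.2393\ldots\]
They give $\mu_3>\mu_2=\nu_3$. By Proposition~\ref{prop:basic}(a), we also have
\[\mu_4^8\geq\mu_3^6\mu_1^2>302>\mu_2^8\qquad\text{and}\qquad\mu_5^{10}\geq\mu_3^6\mu_2^4>\mu_2^{10}.\]
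Choose $\nu_3<\nu<\nu'<\min(\mu_3,\mu_4,\mu_5)$, and assume $3\leq m\leq n$. Since $m$ is a sum of threes, fours and fives, Proposition~\ref{prop:basic}(a) gives $f(m,n)\geq(\nu')^{2mn}$ for large $n$, uniformly in $m$. Proposition~\ref{prop:few} now yields
\[\freg(m,n)/f(m,n)\leq(\nu/\nu')^{2mn}+2^{-2\alpha mn}.\qedhere\]
\end{proof}

\section{Discussion}

The condition $m,n\geq3$ in Corollary~\ref{cor:main} cannot be weakened, and since $f(m,n)\leq 2^{3mn}$, the exponent has the right order of magnitude. Several questions remain.
\begin{itemize}
\item Our compactness argument gives no value for $c$. The growth rate of $\freg(n,n)$ is strictly smaller than that of $f(n,n)$, but we do not know by how much. Computer counts in large patches, as in \cite{Dallant,CDFS}, might help to estimate the gap.
\item Theorem~\ref{thm:main} finds copies of a pattern under $G$, which may be long and thin. We do not know whether a random triangulation of the $n\times n$ grid contains $\Omega(n^2)$ \emph{translates} of a given pattern.
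\item We used planarity for the separators, for Lemma~\ref{lem:fan} and for the special vertices. It would be interesting to prove a pattern theorem for unimodular triangulations of large cubes in dimension three or more.
\end{itemize}

\end{document}
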